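\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\title[Removability is not affine invariant]{Removability for holomorphic functions with bounded derivative is not affine invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C85; Secondary 28A78, 30C62, 30E10, 30H05, 49J45}
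\keywords{Removable set, holomorphic function, bounded derivative, affine invariance, intrinsic metric, laminate}

\begin{document}

\begin{abstract}
We show that removability of compact plane sets for holomorphic functions with bounded derivative is not preserved by real-linear maps. In fact, the set of parameters $\mu$ for which the image of a compact set under $z\mapsto z+\mu\bar z$ is removable can be any $G_\delta$ subset of the unit disk, and nothing else. The only $C^1$ diffeomorphisms that preserve removability are the conformal and anticonformal ones. Consequently, the sufficient condition of Kalmykov, Kovalev and Rajala is not necessary, and no bi-Lipschitz invariant condition can characterize these sets.
\end{abstract}

\maketitle

\section{Introduction}

The Painlev\'e problem for a class of holomorphic functions asks for a geometric description of its removable sets; see~\cite{Younsi} for a survey. This paper concerns the following case.

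\begin{definition}\label{defremovable}
A compact set $K\subset\C$ is \emph{removable} if for every open set $U\supset K$, every holomorphic function on $U\setminus K$ with bounded derivative extends holomorphically to $U$.
\end{definition}

Kalmykov, Kovalev and Rajala~\cite[\S5]{KKR} connected this notion with the intrinsic metric of $\C\setminus K$. They observed that $K$ is removable if it has zero area and its complement is \emph{quasiconvex}, meaning that any two points $a,b\notin K$ are joined off $K$ by a curve of length at most $C|a-b|$. They also proved that this condition holds for all totally disconnected compact sets of finite length. In the other direction, a removable set must be totally disconnected~\cite[Proposition~5.1]{KKR} and have zero area~\cite{Uy}. The gap between these conditions is populated, for instance, by the examples of Hakobyan and Herron~\cite{HH}, and it leaves a natural question.

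\begin{question}\label{mainquestion}
Are the removable sets exactly the sets of zero area with quasiconvex complement? If not, can they be described by some other condition that is invariant under bi-Lipschitz maps?
\end{question}

The neighboring results suggest a positive answer. The removable sets for Lipschitz holomorphic functions are the sets of zero area~\cite{Uy}. Those for functions with $f'\in L^p$, $1<p<\infty$, were characterized by Ahlfors and Beurling~\cite{AB} for $p=2$ and by Hedberg~\cite{Hedberg} in general. These classes of sets are bi-Lipschitz invariant, and by a theorem of Tolsa~\cite{Tolsa} so is the class of removable sets for bounded holomorphic functions. Dowling and O'Farrell~\cite{DO} proved affine invariance for a wide range of function spaces on which the Beurling transform acts. Finally, Smith, Stolyarov and Volberg~\cite{SSV} showed that holomorphic functions do detect the intrinsic metric of a simply connected domain: its intrinsic diameter is finite if and only if every holomorphic function with bounded derivative is bounded there.

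We answer both parts of Question~\ref{mainquestion} negatively, and determine exactly how removability can vary among the linear images of one set. Let $\D$ be the open unit disk and
\[
T_\mu(z)=z+\mu\bar z,\qquad \mu\in\D .
\]
Every invertible affine map of the plane is some $T_\mu$ followed by a similarity.

\begin{theorem}\label{thmlinear}
For a set $S\subset\D$ the following are equivalent.
\begin{enumerate}[(a)]
\item $S$ is a $G_\delta$ set.
\item There is a compact set $K\subset\C$ such that $T_\mu(K)$ is removable if and only if $\mu\in S$.
\end{enumerate}
Moreover, $K$ can always be taken to be a totally disconnected subset of $\D$ of Hausdorff dimension $1$, such that the domain $\D\setminus K$ has infinite diameter in its intrinsic metric.
\end{theorem}

The choice $S=\{0\}$ gives a removable set that becomes nonremovable under \emph{every} invertible affine map other than a similarity. The choice $S=\D$ shows that even the removability of all affine images does not make the complement quasiconvex. For nonlinear maps we obtain a rigidity statement.

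\begin{theorem}\label{thmdiffeo}
Let $h\colon U\to V$ be a $C^1$ diffeomorphism between plane domains. Then $h$ maps all removable compact subsets of $U$ to removable sets if and only if $h$ is conformal or anticonformal.
\end{theorem}

The proofs rest on thin continua, which we call wires. Along a wire, a holomorphic function with $|f'|\le1$ can change barely more than the distance between the endpoints, while along a linearly distorted copy of the wire such a function can change by any prescribed amount. In \S\ref{secCost} we encode the best possible wires in a seminorm on $\R^3$. In \S\ref{secLaminates} we assemble wires into better wires, which forces the seminorm to degenerate. Sections~\ref{secFamilies} and~\ref{secConstruction} pass from wires to compact sets, and \S\ref{secQuestions} contains remarks and questions.

The assembly uses laminates, a standard tool of convex integration~\cite{MS}. The idea that laminates and homogeneous convex envelopes detect the failure of endpoint estimates comes from the work of Conti, Faraco and Maggi~\cite{CFM} and of Kirchheim and Kristensen~\cite{KK} on Ornstein's $L^1$ non-inequality. We do not use the results of these papers.

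\section{Notation and definitions}\label{secNotation}

We write $[p,q]$ for a line segment, $\ell$ for length, and $\rho_X(a,b)$ for the infimal length of curves joining $a$ to $b$ in $X$. A \emph{gauge} is a continuous increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, and $\mathcal H^\omega$ is the associated Hausdorff measure. ``Linear'' means real-linear, and similarities may reverse orientation. For an invertible linear map $T\colon\C\to\C$, let $\mu(T)$ be the unique $\mu\in\D$ for which $TT_\mu^{-1}$ is a similarity. It depends continuously on $T$.

In Definition~\ref{defremovable} it suffices to consider $U=\C$. Indeed, Cauchy's formula gives $f=f_1+f_2$, where $f_1$ is holomorphic in $U$ and $f_2$ is holomorphic off $K$ and vanishes at infinity; if $f'$ is bounded, then so is $f_2'$. A removable set has empty interior, as the functions $1/(z-p)$ show. It follows that compact subsets of removable sets are removable.

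A \emph{polyhedron} is a finite union of closed segments and closed triangles in $\C$. We write $P(X)$ for the closure of the interior of a polyhedron $X$. A connected polyhedron is quasiconvex, and its intrinsic distances can be computed with polygonal curves. A \emph{chart} on a compact set is a $C^1$ diffeomorphism of a neighborhood of that set onto an open subset of $\C$.

\begin{definition}\label{defadmissible}
Let $h$ be a chart on a polyhedron $X$. A continuous function $F\colon X\to\C$ is \emph{$h$-admissible} if $F\circ h^{-1}$ is holomorphic in $h(\inte X)$ and
\[
|F(p)-F(q)|\le \ell\big(h([p,q])\big)\quad\text{whenever }[p,q]\subset X .
\]
It is \emph{$h$-regular} if, in addition, the restriction of $F\circ h^{-1}$ to $h(P(X))$ extends holomorphically to a neighborhood of $h(P(X))$.
\end{definition}

For example, $f\circ h$ is $h$-regular if $f$ is holomorphic near $h(X)$ and $|f'|\le1$ on $h(X)$. On a connected polyhedron, $h$-admissible functions are Lipschitz, with a constant that depends only on $X$ and $\max_X\|Dh\|$.

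\begin{definition}\label{defwire}
For $p\ne q$ and $\eta>0$ consider the rhombus
\[
D_\eta(p,q)=\{p+(x+iy)(q-p)\colon 0\le x\le 1,\ |y|\le\eta\min(x,1-x)\}.
\]
An \emph{$\eta$-wire} from $p$ to $q$ is a connected polyhedron $W\subset D_\eta(p,q)$ with $p,q\in W\setminus P(W)$. Its \emph{$h$-span} is
\[
\spa_h(W)=\sup\{|F(q)-F(p)|\colon F\text{ is $h$-admissible on }W\}.
\]
The wire \emph{carries $m$ for $h$} if $|G(q)-G(p)|\ge m$ for some $h$-regular function $G$ on $W$.
\end{definition}

We omit $h$ from the notation when it is the identity, and say \emph{thin} to mean that $\eta$ is sufficiently small. If $W$ carries $m$ for $h$, then any two complex numbers at distance at most $m$ are the endpoint values of an $h$-regular function.

Suppose that finitely many polyhedra $X_j$ have finite pairwise intersections, and that the sets $P(X_j)$ are disjoint. Then a function on $\bigcup X_j$ is $h$-admissible, or $h$-regular, exactly when all of its restrictions are. We use this fact in two constructions.

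\emph{Series connection.} When wires are placed end to end, with no other intersections, the span of the union is at most the sum of the spans, and the amounts carried add up. In particular, if $W$ is an $\eta$-wire from $0$ to $v$, then so is the \emph{chain}
\[
W^{(N)}=\bigcup_{j=0}^{N-1}\frac{jv+W}{N}.
\]
It lies within distance $\eta|v|/N$ of $[0,v]$. For linear $T$ we have $\spa_T(W^{(N)})\le\spa_T(W)$, and $W^{(N)}$ carries for $T$ whatever $W$ does.

\emph{Replacement of edges.} Let finitely many segments be added to a polyhedron $X$. The added part can be cut into finitely many segments, called \emph{edges}, that meet $X$ only at their endpoints and meet each other only at common endpoints. We always cut at the endpoints of the original segments. Thin rhombi around the edges have the same intersection properties. Hence each edge can be replaced by a thin wire with the same endpoints, and the fact above applies to $X$ and these wires.

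\section{The cost of a wire}\label{secCost}

In this section and the next, $\cT$ is a nonempty compact set of invertible linear maps of $\C$, and
\[
\kappa=\min\{|Tz|\colon T\in\cT,\ |z|=1\}>0 .
\]

\begin{definition}\label{defcost}
For $v\in\C\setminus\{0\}$ and $m\in\R$, the \emph{cost} $\varphi(v,m)$ is the infimum of the numbers $c$ with the following property: for every $\eta>0$ there is an $\eta$-wire $W$ from $0$ to $v$ that has $\spa(W)\le c$ and carries $|m|$ for every $T\in\cT$.
\end{definition}

The cost is a nondecreasing function of $|m|$, and $\varphi(tv,tm)=|t|\varphi(v,m)$ for real $t\neq0$. Also,
\begin{equation}\label{trivialbounds}
|v|\le\varphi(v,m)\le |v|+|m|/\kappa .
\end{equation}
The lower bound comes from $F(z)=z$. For the upper bound, use simple polygonal arcs: such an arc $W$ has span $\ell(W)$ and carries $\ell(T(W))\ge\kappa\ell(W)$ for $T$.

\begin{lemma}\label{seminorm}
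The cost extends to a seminorm on the real vector space $\C\times\R$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be linearly independent over $\R$, and put $v=v_1+v_2$, $m=m_1+m_2$. Consider the polygonal arc that goes straight from $0$ to $v/4$, then makes $2N$ steps equal alternately to $v_1/(2N)$ and $v_2/(2N)$, and then goes straight from $3v/4$ to $v$. It is simple. Given $\eta$, for large $N$ it lies in the interior of $D_\eta(0,v)$, apart from its endpoints. Replace the first and last edges by thin wires carrying $|m|/4$, and each step $v_j/(2N)$ by a thin wire carrying $|m_j|/(2N)$, all with nearly optimal span. This gives
\[
\varphi(v,m)\le\tfrac12\varphi(v,m)+\tfrac12\varphi(v_1,m_1)+\tfrac12\varphi(v_2,m_2),
\]
which is the triangle inequality for independent $v_1,v_2$. With~\eqref{trivialbounds} it implies
\[
|\varphi(v,m)-\varphi(v',m')|\le|v-v'|+|m-m'|/\kappa
\]
for independent $v,v'$. Passing through a third vector close to $v'$, we get the same estimate for all nonzero $v,v'$. Thus $\varphi$ extends continuously to $\C\times\R$, and the triangle inequality holds everywhere by continuity.
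\end{proof}

The next lemma manufactures a wire from a piecewise affine map. Such maps are always continuous and affine on each triangle of a finite triangulation. In order to treat all $T\in\cT$ at once, we let them take values in the space $C(\cT)$ of continuous complex functions on $\cT$ with the supremum norm.

A linear map $B\colon\C\to C(\cT)$ is called \emph{special} if
\[
(Bz)(T)=\beta(T)\,Tz\quad\text{for some }\beta\in C(\cT)\text{ with }\|\beta\|\le1 .
\]
For any linear $B\colon\C\to C(\cT)$, let $\cA(B)$ be the set of linear maps $A\colon\C\to\C$ such that
\begin{itemize}
\item $|Au|\le\varphi(u,\|Bu\|)$ for all $u\in\C$;
\item $A$ is complex-linear if $B$ is special.
\end{itemize}
By~\eqref{trivialbounds},
\begin{equation}\label{Abound}
\|A\|\le1+\|B\|/\kappa\quad\text{for all }A\in\cA(B).
\end{equation}

\begin{lemma}\label{mesh}
Let $D=D_\eta(0,v)$ and let $G\colon D\to C(\cT)$ be piecewise affine, with $G(v)-G(0)$ equal to a constant function $m\in\R$. Suppose that $|F(v)-F(0)|<c$ for every Lipschitz function $F\colon D\to\C$ that satisfies $DF\in\cA(DG)$ almost everywhere. Then there is an $\eta$-wire from $0$ to $v$ that has span at most $c$ and carries $|m|$ for every $T\in\cT$.
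\end{lemma}

\begin{proof}
Fix a triangulation of $D$ for $G$. Let $z_1=0$, $z_2=v$, and let $z_3,z_4,\dots$ be a dense sequence of distinct points of $\inte D$. For $n\ge2$, shrink each triangle on which $DG$ is special by the factor $1-1/n$ about its centroid, and let $P_n$ be the union of these disjoint smaller triangles. Add to $P_n$ the segments $[z_j,z_k]$, $j<k\le n$, and cut them into edges so that each edge lies in one triangle of the triangulation.

Replace each edge $[p,q]$ by a thin wire that carries $\|G(q)-G(p)\|$ for all $T\in\cT$ and has span at most
\[
\varphi\big(q-p,\|G(q)-G(p)\|\big)+\epsilon_{pq},\qquad\text{where }\ \sum\epsilon_{pq}\le1/n .
\]
Call the resulting polyhedron $W_n$. The edges lie in $\{0,v\}\cup\inte D$, so $W_n\subset D$ if the wires are thin. When $n$ is large, every triangle of $P_n$ contains one of $z_1,\dots,z_n$. Then $W_n$ is connected and is an $\eta$-wire from $0$ to $v$.

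For $T\in\cT$, the function $z\mapsto G(z)(T)$ is $T$-regular on $P_n$ by the definition of a special map. Its values at the endpoints of any edge are attained by a $T$-regular function on the corresponding wire. Hence $W_n$ carries $|m|$ for $T$.

Suppose that $\spa(W_n)>c$ for all large $n$, and choose admissible functions $F_n$ on $W_n$ with $F_n(0)=0$ and $|F_n(v)|>c$. For $j<k\le n$ the segment $[z_j,z_k]$ is made of edges and of segments in $P_n$. Summing along it and using~\eqref{trivialbounds}, we get
\[
|F_n(z_k)-F_n(z_j)|\le(1+\Lip(G)/\kappa)\,|z_k-z_j|+1/n .
\]
If $z_j$ and $z_k$ lie in one triangle, on which $DG=B$, then the same summation and the homogeneity of $\varphi$ give
\begin{equation}\label{intriangle}
|F_n(z_k)-F_n(z_j)|\le\varphi\big(z_k-z_j,\|B(z_k-z_j)\|\big)+1/n .
\end{equation}
A subsequence of $F_n$ converges at every $z_j$, and the limit extends to a Lipschitz function $F$ on $D$. By~\eqref{intriangle} and the continuity of $\varphi$, the derivative $DF$ satisfies the first condition in the definition of $\cA(DG)$ almost everywhere. Inside a triangle on which $DG$ is special, the functions $F_n$ are eventually holomorphic and $1$-Lipschitz near any given compact set. They converge there locally uniformly, so $F$ is holomorphic there. Thus $DF\in\cA(DG)$ almost everywhere, while $|F(v)-F(0)|\ge c$. This is a contradiction.
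\end{proof}

\section{Laminates and the collapse of the cost}\label{secLaminates}

The main step toward Theorems~\ref{thmlinear} and~\ref{thmdiffeo} is that the lower bound in~\eqref{trivialbounds} is an equality.

\begin{theorem}\label{collapse}
If $\cT$ contains no similarity, then $\varphi(v,m)=|v|$ for all $v$ and $m$.
\end{theorem}

A \emph{flux} is an operator $J=\alpha_1\partial_x+\alpha_2\partial_y$ with constant complex coefficients. The directional derivative $\partial_u$ along a vector $u\in\C$ is a flux with real coefficients; note that $\partial_{iu}\ne i\partial_u$ for $u\neq 0$. Applying a flux $J$ to a linear map $A\colon\C\to\C$ gives a number $JA$, and $\partial_uA=Au$. For a linear map $B\colon\C\to C(\cT)$ put
\[
\Phi(J,B)=\sup\{|JA|\colon A\in\cA(B)\}.
\]
This is a seminorm in $J$ over $\C$, and by~\eqref{Abound} it is bounded on bounded sets of pairs $(J,B)$. The definition of $\cA(B)$ gives
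\begin{equation}\label{Phi}
\begin{aligned}
\Phi(\partial_u,B)&\le\varphi(u,\|Bu\|)&&\text{for all }B,\\
\Phi(\partial_{iu}-i\partial_u,B)&=0&&\text{for special }B.
\end{aligned}
\end{equation}

\begin{definition}\label{defsplitting}
A decomposition $(J,B)=t(J_1,B_1)+(1-t)(J_2,B_2)$ with $0<t<1$ is a \emph{splitting along} $\tau\in\C\setminus\{0\}$ if
\[
J_1-J_2\in\C\,\partial_\tau\quad\text{and}\quad B_1\tau=B_2\tau .
\]
A \emph{laminate} is a convex combination obtained from a single pair by splitting one term at a time, finitely many times.
\end{definition}

\begin{lemma}\label{laminate}
Let $v\ne0$, and let $(\partial_v,B)=\sum_jt_j(J_j,B_j)$ be a laminate in which $Bv$ is a constant function $m\in\R$. Then
\[
\varphi(v,m)\le\sum_jt_j\,\Phi(J_j,B_j).
\]
\end{lemma}

\begin{proof}
Identify a linear map $\psi\colon\C\to\C$ with the flux $\psi_y\partial_x-\psi_x\partial_y$. This flux belongs to $\C\,\partial_\tau$ exactly when $\psi(\tau)=0$. Pairs $(J,B)$ thereby become linear maps $H\colon\C\to\C\times C(\cT)$, and a splitting of $H$ takes the form
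\[
H_1=H+(1-t)\nu\xi,\qquad H_2=H-t\nu\xi,
\]
where $\xi\in\C\times C(\cT)$ and $\nu\colon\C\to\R$ is a linear form of norm $1$ with $\nu(\tau)=0$.

Let $\chi\ge0$ be the $1$-periodic function with $\chi(0)=0$ that has slope $1-t$ on $[0,t]$ and slope $-t$ on $[t,1]$. On a convex polygon $\Delta$, the map
\[
z\mapsto Hz+\min\big(N^{-1}\chi(N\nu(z)),\ \dist(z,\partial\Delta)\big)\,\xi
\]
is piecewise affine, equals $H$ on $\partial\Delta$, and has Lipschitz constant at most $\|H\|+\|\xi\|$. As $N\to\infty$, its derivative equals $H_1$ and $H_2$ on portions of $\Delta$ whose relative areas tend to $t$ and $1-t$. The construction can be repeated in the triangles that make up these portions.

Fix $\eta\in(0,1)$ and a small $\epsilon>0$. Below, $C$ denotes constants that depend on the laminate, $v$ and $\cT$, but not on $\eta$ or $\epsilon$. Let $(\psi_0,B)$ be the linear map corresponding to $(\partial_v,B)$. Carry out the splittings of the laminate in the rectangle
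\[
\Pi=\{(x+iy)v\colon \epsilon\le x\le1-\epsilon,\ |y|\le\epsilon\eta\}\subset D=D_\eta(0,v).
\]
We obtain a piecewise affine, $C$-Lipschitz map $(\psi,G)$ on $D$ that equals $(\psi_0,B)$ outside $\inte\Pi$. Its derivative corresponds to $(J_j,B_j)$ on disjoint subsets of $\Pi$ of relative area $t_j-\epsilon$.

Let $F\colon D\to\C$ be Lipschitz with $DF\in\cA(DG)$ almost everywhere. By~\eqref{Abound}, $F$ is $C$-Lipschitz. Since $\psi-\psi_0$ vanishes on $\partial\Pi$, integration by parts gives
\[
\frac1{|\Pi|}\int_\Pi\partial_vF=\frac1{|\Pi|}\int_\Pi(\psi_yF_x-\psi_xF_y).
\]
The left side differs from $F(v)-F(0)$ by at most $C\epsilon$. The right side has modulus at most $\sum t_j\Phi(J_j,B_j)+C\epsilon$. By Lemma~\ref{mesh}, there is an $\eta$-wire from $0$ to $v$ that carries $|m|$ for all $T\in\cT$ and has span at most $\sum t_j\Phi(J_j,B_j)+C\epsilon$. Since $\eta$ and $\epsilon$ are arbitrary, the lemma follows.
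\end{proof}

We apply Lemma~\ref{laminate} to one particular laminate. It can be pictured as a herringbone pattern of solid strips, nearly parallel to $v$, in a medium of wires. A function can gain by crossing the strips sideways, but transverse wires limit its derivative along them. For a holomorphic function, the derivatives along and across a strip have the same modulus. For a holomorphic function of $Tz$ the second can be larger, and the next lemma exploits this difference.

\begin{lemma}\label{key}
Let $v\ne0$ and $0<\theta<1$ be such that $|Tv|\le\theta|T(iv)|$ for all $T\in\cT$. If $m>0$ and $\varphi$ is differentiable at $(v,m)$, then
\[
\frac{\partial\varphi}{\partial m}(v,m)\le\theta\,\varphi(0,1).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $|v|=1$. Put $w=iv$ and $\lambda(T)=Tv/Tw$, so that $\lambda\in C(\cT)$ and $\|\lambda\|\le\theta$. We specify a linear map $B\colon\C\to C(\cT)$ by the pair $\langle Bv,Bw\rangle$. Fix $k\in(0,1)$, let $s>0$ be small, and set
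\[
t=(1+k^2)s,\qquad\tau_\sigma=v+\sigma kw,\qquad\sigma=\pm1 .
\]
Define
\begin{gather*}
B=\Big\langle m,\,-\frac{\kappa\lambda}k\Big\rangle,\qquad
B_\sigma=\Big\langle m,\,-\frac{\kappa\lambda}k-\sigma\Big(\kappa+\frac mk\Big)\Big\rangle,\\
B_\sigma'=-\sigma\kappa\,\langle\lambda,1\rangle,\qquad
B_\sigma''=\frac{B_\sigma-tB_\sigma'}{1-t}.
\end{gather*}
The map $B_\sigma'$ is special, with $\beta(T)=-\sigma\kappa/Tw$. Direct substitution shows that
\begin{equation}\label{compatible}
B_\sigma\tau_\sigma=B_\sigma'\tau_\sigma=B_\sigma''\tau_\sigma=-\sigma\kappa\lambda-k\kappa .
\end{equation}
Next, let $c_\sigma=(isk^2-\sigma k)/(1+i\sigma k)$ and define the fluxes
\[
J=\partial_v+isk^2\partial_w,\qquad
J_\sigma'=c_\sigma(\partial_w-i\partial_v),\qquad
J_\sigma''=\frac{J-tJ_\sigma'}{1-t}.
\]
The choice of $c_\sigma$ ensures that $J-J_\sigma'=(1+ic_\sigma)\partial_{\tau_\sigma}$. Finally, for $0<r<1$ put $J_0=\partial_v-r^{-1}(1-r)isk^2\partial_w$. We have the splittings
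\begin{align*}
(\partial_v,B)&=r(J_0,B)+(1-r)(J,B)&&\text{along }w,\\
(J,B)&=\tfrac12(J,B_{1})+\tfrac12(J,B_{-1})&&\text{along }v,\\
(J,B_\sigma)&=t(J_\sigma',B_\sigma')+(1-t)(J_\sigma'',B_\sigma'')&&\text{along }\tau_\sigma .
\end{align*}
By~\eqref{Phi}, $\Phi(J_\sigma',B_\sigma')=0$. Applying Lemma~\ref{laminate} and then letting $r\to0$, we obtain
\begin{equation}\label{mainineq}
\varphi(v,m)\le sk^2\,\Phi(\partial_w,B)+\frac12\sum_{\sigma=\pm1}\Phi(J-tJ_\sigma',B_\sigma'').
\end{equation}
The first term on the right is at most $sk^2\varphi(w,\kappa\theta/k)=sk\,\varphi(kw,\kappa\theta)$.

We expand the remaining terms as $s\to0$ with $k$ fixed. Let
\[
u_\sigma=(1-k^2s)v+\sigma ks\,w=(1-t)v+s\tau_\sigma .
\]
Since $tc_\sigma=s(-\sigma k+ik^2)+O(s^2)$, we have
\begin{align*}
J-tJ_\sigma'&=(1-i\sigma ks-k^2s)\partial_v+\sigma ks\,\partial_w+O(s^2)\\
&=(1-i\sigma ks)\,\partial_{u_\sigma}+O(s^2).
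\end{align*}
Here $|1-i\sigma ks|=1+O(s^2)$, and the maps $B_\sigma''$ stay bounded. Therefore
\[
\Phi(J-tJ_\sigma',B_\sigma'')\le\varphi(u_\sigma,\|B_\sigma''u_\sigma\|)+O(s^2).
\]
By~\eqref{compatible},
\[
B_\sigma''u_\sigma=B_\sigma v-tB_\sigma'v+sB_\sigma''\tau_\sigma=m-sk\kappa+\sigma sk^2\kappa\lambda ,
\]
so $\|B_\sigma''u_\sigma\|\le m-sk(1-k)\kappa$ for small $s$. Thus~\eqref{mainineq} becomes
\[
\varphi(v,m)\le sk\,\varphi(kw,\kappa\theta)+\frac12\sum_{\sigma=\pm1}\varphi\big(u_\sigma,\,m-sk(1-k)\kappa\big)+O(s^2).
\]
Now use the differentiability of $\varphi$ at $(v,m)$. The contributions of the terms $\sigma ks\,w$ in $u_\sigma$ cancel to first order. The derivative of $\varphi$ in the direction $(v,0)$ has modulus at most $\varphi(v,0)=1$. Subtracting $\varphi(v,m)$, dividing by $sk$ and letting $s\to0$, we get
\[
(1-k)\kappa\,\frac{\partial\varphi}{\partial m}(v,m)\le\varphi(kw,\kappa\theta)+k .
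\]
It remains to let $k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
Suppose first that there are $v_0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{common}
|Tv_0|<\theta|T(iv_0)|\quad\text{for all }T\in\cT .
\end{equation}
By compactness the same holds for all $v$ near $v_0$. A seminorm is differentiable almost everywhere, so by Fubini's theorem one such $v$ has the property that $\varphi$ is differentiable at $(v,m)$ for almost every $m>0$. Integrating the estimate of Lemma~\ref{key} yields
\[
\varphi(v,m)\le|v|+\theta m\,\varphi(0,1),\qquad m>0 .
\]
Dividing by $m$ and letting $m\to\infty$, we find $\varphi(0,1)\le\theta\varphi(0,1)$. Hence $\varphi(0,1)=0$, and so $\varphi(u,m)=\varphi(u,0)=|u|$ for all $u$ and $m$.

If $T$ is not a similarity and $v_0$ is its direction of least stretch, then $|Tv_0|<|T(iv_0)|$. Therefore a general $\cT$ is a union of compact sets $\cT_1,\dots,\cT_n$, each of which satisfies~\eqref{common} with its own $v_0$ and $\theta$. Given $v\ne0$, $m$, $\eta$ and $\epsilon$, the first case provides an $\eta$-wire from $(j-1)v/n$ to $jv/n$ that has span at most $(|v|+\epsilon)/n$ and carries $|m|$ for all $T\in\cT_j$. The series connection of these wires has span at most $|v|+\epsilon$ and carries $|m|$ for all $T\in\cT$.
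\end{proof}

\section{Wires for families of maps}\label{secFamilies}

We need two improvements of Theorem~\ref{collapse}. The first one controls the span for many conformal structures at once.

\begin{lemma}\label{parallel}
Let $\cT$ be a nonempty compact set of invertible linear maps, and let $E\subset\D\setminus\mu(\cT)$ be nonempty and compact. For any $v\ne0$ and $m,\eta>0$ there is an $\eta$-wire $W$ from $0$ to $v$ that carries $m$ for all $T\in\cT$ and satisfies $\spa_{T_\mu}(W)\le2|T_\mu v|$ for all $\mu\in E$.
\end{lemma}

\begin{proof}
Fix $\mu\in E$. Apply Theorem~\ref{collapse} to the family $\cT T_\mu^{-1}$ and the vector $T_\mu v$, and take the preimage of a thin wire under $T_\mu$. This gives a $1$-wire $W_\mu$ from $0$ to $v$ that carries $2m$ for all $T\in\cT$ and satisfies
\begin{equation}\label{strictspan}
\spa_{T_\zeta}(W_\mu)<2|T_\zeta v|
\end{equation}
for $\zeta=\mu$. If $\zeta_n\to\mu$, then any sequence of $T_{\zeta_n}$-admissible functions on $W_\mu$ that vanish at $0$ has a uniformly convergent subsequence, and the limit is $T_\mu$-admissible. Hence~\eqref{strictspan} holds for all $\zeta$ near $\mu$. By compactness we can select wires $W_1,\dots,W_n$ among the $W_\mu$ so that for each $\zeta\in E$, one of them satisfies~\eqref{strictspan}.

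We connect these wires in parallel. Choose distinct small real numbers $y_1,\dots,y_n$, put $p_j=(\frac14+iy_j)v$ and $q_j=p_j+\frac12v$, and let
\[
W=\bigcup_{j=1}^n\Big([0,p_j]\cup\big(p_j+\tfrac12W_j^{(N)}\big)\cup[q_j,v]\Big).
\]
For large $N$ the $n$ branches lie in $D_\eta(0,v)$ and meet only at $0$ and $v$. For $T\in\cT$, each branch has a $T$-regular function with endpoint values $0$ and $m$, so $W$ carries $m$. For $\mu\in E$, restriction to a suitable branch gives
\[
\spa_{T_\mu}(W)\le|T_\mu p_j|+|T_\mu v|+|T_\mu(v-q_j)|\le2|T_\mu v|,
\]
provided that the $y_j$ were chosen small enough.
\end{proof}

The second improvement allows nonlinear charts. It relies on Mergelyan's theorem in the following form~\cite[Chapter~II]{Gamelin}. If the complement of a compact set $Y\subset\C$ has finitely many components, then every function continuous on $Y$ and holomorphic in $\inte Y$ is a uniform limit on $Y$ of rational functions. By Runge's theorem, their poles can be confined to $\infty$ and one prescribed point in each bounded component of $\C\setminus Y$.

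\begin{lemma}\label{rational}
Let $G$ be $h$-regular on a connected polyhedron $X$, and let $\epsilon>0$. Then there is a rational function $R$, with no poles on $h(X)$, such that $|R'|<1$ on $h(X)$ and $|R\circ h-G|<\epsilon$ on $X$.
\end{lemma}

\begin{proof}
Triangulate $X$. The set $Y=h(X)$ consists of $h(P(X))$ and finitely many $C^1$ arcs. Let $g$ be the complex derivative of $G\circ h^{-1}$. It is continuous on $h(P(X))$, where we compute it from the holomorphic extension, and it exists almost everywhere along the arcs. We have $|g|\le1$ and
\begin{equation}\label{primitive}
G(q)-G(p)=\int_{h([p,q])}g(\zeta)\,d\zeta\quad\text{whenever }[p,q]\subset X .
\end{equation}
Choose continuous functions $g_n$ on $Y$ such that $|g_n|\le1$, $g_n=g$ on $h(P(X))$, and $g_n\to g$ in $L^1$ on the arcs. Pick a point $a_j$ in each of the finitely many bounded components of $\C\setminus Y$. There are rational functions $r_n$, with finite poles only at the $a_j$, such that $|r_n-g_n|<1/n$ on $Y$.

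The oriented boundary of the component containing $a_j$ is a cycle made of images of sides of the triangulation. It winds once around $a_j$ and does not wind around the other chosen points. By~\eqref{primitive}, the integral of $g$ over it is zero. Hence the residue of $r_n$ at $a_j$ tends to $0$. After the terms with these residues are subtracted, $r_n$ has a rational primitive $R_n$, and $|R_n'|\le1+o(1)$ on $Y$. Normalize $R_n$ so that $R_n\circ h=G$ at one point of $X$. Then~\eqref{primitive} and the connectedness of $X$ imply that $R_n\circ h\to G$ uniformly. Take $R=cR_n$, with $c<1$ close to $1$ and $n$ large.
\end{proof}

From now on, $Q$ is a closed square and $\cF$ is a family of charts on $Q$, possibly empty, whose restrictions to $Q$ form a compact subset of $C^1(Q)$. We put
\begin{equation}\label{Sigma}
\Sigma=\D\setminus\{\mu(Dh(z))\colon h\in\cF,\ z\in Q\}.
\end{equation}
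This set is open and nonempty.

\begin{proposition}\label{goodwires}
Let $E\subset\Sigma$ be nonempty and compact, let $m>0$, and suppose that $D_\eta(p,q)\subset Q$. Then there is an $\eta$-wire $W$ from $p$ to $q$ such that
\begin{enumerate}[(a)]
\item $\spa_{T_\mu}(W)\le2|T_\mu(q-p)|$ for all $\mu\in E$;
\item $W$ carries $m$ for all $h\in\cF$;
\item $\rho_W(p,q)\ge m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to $\cF$ an invertible linear map $T$ with $\|T\|\le1$ and $\mu(T)\notin E$. Then (c) will follow from (b). Let $v=q-p$ and $\cT=\{Dh(z)\colon h\in\cF,\ z\in Q\}$, and let $V$ be the wire given by Lemma~\ref{parallel} with $m+1$ in place of $m$.

For each $T\in\cT$, Lemma~\ref{rational} gives a rational function $R$ with $|R'|<1$ on $T(V)$ and $|R(Tv)-R(T0)|>m$. These inequalities survive a small uniform perturbation of $T$ on $V$. By compactness, there is $\delta>0$ such that $V$ carries $m$ for every chart that is within $\delta$ of some $T\in\cT$ on $V$.

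Put $p_j=p+jv/N$ for $0\le j<N$. The derivatives of the maps in $\cF$ are equicontinuous on $Q$. So for large $N$, all $j$, and all $h\in\cF$, the chart
\[
z\mapsto N\big(h(p_j+z/N)-h(p_j)\big)
\]
is within $\delta$ of $Dh(p_j)$ on $V$. After rescaling, this means that $p_j+V/N$ carries $m/N$ for $h$. The chain $W=p+V^{(N)}$ therefore satisfies (a) and (b).
\end{proof}

\section{Construction of removable sets}\label{secConstruction}

\begin{proposition}\label{construction}
Let $Q$, $\cF$ and $\Sigma$ be as in~\eqref{Sigma}, and let $a$ be the center of $Q$. Let $L>0$, and let $\omega$ be a gauge with $\omega(t)/t\to0$ as $t\to0$. Then there is a compact set $K\subset\inte Q\setminus\{a\}$ such that
\begin{enumerate}[(a)]
\item $T_\mu(K)$ is removable for every $\mu\in\Sigma$;
\item $h(K)$ is not removable for any $h\in\cF$;
\item $\mathcal H^\omega(K)=0$;
\item every curve from $a$ to $\partial Q$ in $Q\setminus K$ has length at least $L$.
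\end{enumerate}
\end{proposition}

\begin{proof}
Fix $b\in\partial Q$. Increasing $L$ and $\omega$, we may assume that $L>\ell(h([a,b]))$ for all $h\in\cF$, and that $\omega(t)\ge t^2$. Write $\Sigma$ as an increasing union of nonempty compact sets $E_n$, and let $z_1=a,z_2,\dots$ be a dense sequence of distinct points of $\inte Q$.

Call a connected polyhedron $X$ \emph{good} if
\begin{itemize}
\item $\{a\}\cup\partial Q\subset X\subset Q$ and $\rho_X(a,\partial Q)>L$;
\item for each $h\in\cF$ there is an $h$-regular function $G_h$ on $X$ with $G_h(a)=0$ and $|G_h(b)|>L$.
\end{itemize}
Let $X_0$ be the union of $\partial Q$ and a simple polygonal arc from $a$ to $b$ in $\{b\}\cup\inte Q$. It is good if the arc is long enough. Given a good polyhedron $X_{n-1}$, we construct $X_n$ in three steps.

\emph{Step 1: thickening.} Let $X'=Q\cap(X_{n-1}+[-r,r]^2)$. This is a connected polyhedron and a neighborhood of $X_{n-1}$ relative to $Q$. We claim that it is good for small $r>0$. The condition on the intrinsic distance follows from the Arzel\`a--Ascoli theorem and the lower semicontinuity of length. For $h\in\cF$, Lemma~\ref{rational} gives a rational function $R$ with $|R'|<1$ on $h(X_{n-1})$ and $|R(h(b))-R(h(a))|>L$. The same $R$ works on a neighborhood of $X_{n-1}$ for all maps close to $h$. By the compactness of $\cF$, one $r$ serves all $h\in\cF$, which proves the claim. The resulting functions $G_h$ on $X'$ are bounded by a constant $M$ independent of $h$.

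\emph{Step 2: filling.} Take a square grid of mesh $\delta$. Let $X''$ be the union of $X'$ and all closed grid squares contained in $Q\setminus X'$, and set $G_h=0$ on the new squares. The set $Q\setminus X''$ is covered by the grid squares that meet $\partial X'$. There are at most $C/\delta$ of them, with $C$ depending only on $X'$. Choose $\delta<1/n$ so small that
\begin{equation}\label{small}
C\delta^{-1}\omega(\sqrt2\,\delta)<1/n .
\end{equation}

\emph{Step 3: wiring.} Add to $X''$ the segments $[z_j,z_k]$, $j<k\le n$, and the segments from $a$ to the centers of the new squares. The union is connected. Cut the added part into edges, which lie in $\inte Q$. Replace each edge by a thin wire from Proposition~\ref{goodwires}, with $E=E_n$ and $m>\max(L,2M)$. The result is $X_n$.

Set $G_h=0$ at the endpoints of edges that are not in $X''$. Since the wires carry $2M$, each $G_h$ extends to an $h$-regular function on $X_n$. A simple curve from $a$ to $\partial Q$ in $X_n$ either stays in $X'$ or passes through some wire from one end to the other. So $\rho_{X_n}(a,\partial Q)>L$, and $X_n$ is good. Each segment $[z_j,z_k]$ is made of edges and of segments in $X''$. Summing along it, we find that for $\mu\in E_n$ every $T_\mu$-admissible function $F$ on $X_n$ satisfies
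\begin{equation}\label{lipschitz}
|F(z_j)-F(z_k)|\le2|T_\mu z_j-T_\mu z_k|,\qquad j,k\le n .
\end{equation}

Now let $K=Q\setminus\bigcup_nX_n$. Because $X_n$ is a relative neighborhood of $X_{n-1}$, the set $K$ is compact, and each compact subset of $Q\setminus K$ lies in some $X_n$. This gives (d), while~\eqref{small} gives (c). In particular, $K$ has zero area.

To prove (a), let $\mu\in\Sigma$ and let $f$ be holomorphic in $\C\setminus T_\mu(K)$ with $|f'|\le1$. Then $f\circ T_\mu$ is $T_\mu$-admissible on every $X_n$. By~\eqref{lipschitz}, $f$ is $2$-Lipschitz on a dense subset of $T_\mu(Q\setminus K)$, so it has a Lipschitz extension to $T_\mu(Q)$. The extension satisfies $\bar\partial f=0$ almost everywhere, and by Weyl's lemma it is holomorphic in the interior.

To prove (b), fix $h\in\cF$, and take $h$-regular functions $G_n$ on $X_n$ with $G_n(a)=0$ and $|G_n(b)|>L$. A subsequence converges uniformly on each $X_k$ to a function $G$ that is continuous on $Q\setminus K$. The function $g=G\circ h^{-1}$ is holomorphic in $h(\inte Q)\setminus h(K)$, with $|g'|\le1$. If $h(K)$ were removable, $g$ would extend to $h(\inte Q)$, still with $|g'|\le1$. This would give
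\[
L\le|G(b)-G(a)|\le\ell(h([a,b]))<L,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlinear}]
Suppose that $S$ is a $G_\delta$ set, and write $\D\setminus S=\bigcup_{j\ge1}A_j$ with compact, possibly empty, sets $A_j$. Choose disjoint closed squares $Q_j\subset\D\setminus\{0\}$ that converge to $0$. Let $K_j\subset Q_j$ be given by Proposition~\ref{construction} for $\cF=\{T_\mu\colon\mu\in A_j\}$, $L=j$, and a gauge equal to $t/\log(1/t)$ for small $t$. Here $\Sigma=\D\setminus A_j$. The set
\[
K=\{0\}\cup\bigcup_jK_j
\]
is compact. If $\mu\notin S$, then $T_\mu(K)$ contains a nonremovable compact set, so it is not removable. If $\mu\in S$, then a holomorphic function with bounded derivative on $\C\setminus T_\mu(K)$ extends across each $T_\mu(K_j)$ with the same bound. It then extends across the isolated singularity at $0$. This proves (b).

Each $K_j$ has a removable linear image, because $A_j\ne\D$. So $K_j$ is totally disconnected by~\cite[Proposition~5.1]{KKR}. Hence $K$ is totally disconnected and $\D\setminus K$ is a domain. Any curve in $\C\setminus K$ from the center of $Q_j$ to the outside of $Q_j$ has length at least $j$. Thus $\D\setminus K$ has infinite intrinsic diameter, and $\C\setminus K$ is not quasiconvex. The choice of gauge gives $\dim K\le1$. Equality holds because totally disconnected compact sets of finite length have quasiconvex complement~\cite[Theorem~1.3]{KKR}.

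Conversely, let $K$ and $S$ be as in (b). If $K$ has interior points or separates the plane, then $S=\emptyset$. Otherwise, by Liouville's theorem, $T_\mu(K)$ is nonremovable exactly when its complement supports a holomorphic function with bounded derivative that is not affine. Let $z_1,z_2,\dots$ be a dense sequence of distinct points of $\C\setminus K$. Let $A_{j,n}$ be the set of $\mu\in\D$ for which some holomorphic function $f$ on $\C\setminus T_\mu(K)$ satisfies
\[
|f'|\le1,\qquad f(T_\mu z_1)=f(T_\mu z_2)=0,\qquad|f(T_\mu z_j)|\ge1/n .
\]
Subtracting an affine function and rescaling shows that $\D\setminus S=\bigcup_{j,n}A_{j,n}$. Since $\C\setminus K$ is connected, Montel's theorem shows that each $A_{j,n}$ is closed in $\D$. Therefore $S$ is a $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiffeo}]
Conformal maps preserve removability by the chain rule, applied in a relatively compact neighborhood of the set. So does complex conjugation. If $h$ is neither conformal nor anticonformal, then $Dh$ fails to be a similarity at some point, and hence throughout some closed square $Q\subset U$. For $\cF=\{h\}$ we then have $0\in\Sigma$. Proposition~\ref{construction} gives a removable set $K\subset Q$ such that $h(K)$ is not removable.
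\end{proof}

\section{Remarks and questions}\label{secQuestions}

The examples are as small as Hausdorff measures allow. The proof of Theorem~\ref{thmlinear} gives $\mathcal H^\omega(K)=0$ for any prescribed gauge with $\omega(t)=o(t)$. On the other hand, a compact set of finite length is removable if and only if it is totally disconnected~\cite[Proposition~5.1 and Corollary~5.2]{KKR}. For such a set, $S$ is either empty or all of $\D$.

The sets of zero area with quasiconvex complement form a bi-Lipschitz invariant class of removable sets. By the case $S=\D$ of Theorem~\ref{thmlinear}, this is not the largest affine invariant class. We do not know if it is the largest bi-Lipschitz invariant one.

\begin{question}
Suppose that $h(K)$ is removable for every bi-Lipschitz homeomorphism $h$ of $\C$. Must $\C\setminus K$ be quasiconvex?
\end{question}

The proof of Theorem~\ref{collapse} is indirect and gives no bound on the number of holes in a wire.

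\begin{question}
Let $C_n\in[1,\infty]$ be the least constant such that
\[
\rho_\Omega(a,b)\le C_n\sup\{|f(a)-f(b)|\colon f\text{ holomorphic in }\Omega,\ |f'|\le1\}
\]
for all plane domains $\Omega$ of connectivity at most $n$ and all $a,b\in\Omega$. Thin neighborhoods of wires show that $C_n\to\infty$. What is the rate of growth?
\end{question}

\end{document}
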